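# A short proof of the higher-order interlacing criterion for matrix Herglotz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiffenstein characterized matrix-valued meromorphic Herglotz functions by a higher-order interlacing property of their principal minors. We give a short, self-contained proof of the full theorem. Interlacing is used only to bound the orders of poles and to compare signs at two poles. The rest is a scalar residue criterion applied to the functions $v^*Qv$. The proof needs no decomposition of divisors, no partial fraction expansion, and no theory of entire functions of exponential type.

## 1. Introduction

### Notation

"Meromorphic" means meromorphic on $\mathbb C$, and $\mathbb C_+$ is the open upper half-plane. For a matrix $M$ put $\operatorname{Im}M=(M-M^*)/2i$. A scalar or square matrix function $Q$ is

- *real* if $Q(\bar z)^*=Q(z)$;
- a *Pick function* if it is holomorphic on $\mathbb C_+$ and $\operatorname{Im}Q\ge0$ there;
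- *Herglotz* if it is a real meromorphic Pick function;
- of *bounded type* if on $\mathbb C_+$ each entry is a quotient of bounded holomorphic functions.

Scalar functions of bounded type form a field. It contains every Pick function $q=\frac{q/(q+i)}{1/(q+i)}$, and hence all rational functions. By the open mapping theorem, a scalar Herglotz function is either a real constant or maps $\mathbb C_+$ into $\mathbb C_+$.

For a scalar meromorphic $f\not\equiv0$, let $\theta_f(t)$ be its order at $t$, positive at zeros and negative at poles. Call $f$ *$m$-interlacing* if all its zeros and poles are real and
$$\Big|\sum_{a<t<b}\theta_f(t)\Big|\le m\qquad\text{for all real }a<b.$$
For nonempty $I\subseteq\{1,\dots,n\}$, let $Q_I$ be the corresponding principal submatrix of $Q$, and put $f_I=\det Q_I$.

### The theorem

The standing hypothesis is:

**(S)** $Q$ is a real meromorphic $n\times n$ matrix function of bounded type, all its poles are real, and $\|Q(iy)\|=O(y)$ as $y\to+\infty$.

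**Theorem A** (Reiffenstein [7, Theorem 4.3]). *Under* (S), *the following are equivalent.*

**(i)** *$Q$ is Herglotz.*

**(ii)** *For every $I$, with $m=|I|$, the function $f=f_I$ has at least one of the following properties.*

- **(a)** *$f$ is $m$-interlacing. If $f$ has a pole of order $m$, then $\lim_{z\to x}(x-z)^mf(z)>0$ for some $x\in\mathbb R$. Moreover, $\lim_{y\to+\infty}f(iy)/(iy)^m\ge0$.*
- **(b)** *$f$ is a product of $m$ scalar Herglotz functions.*
- **(c)** *$f$ has a holomorphic logarithm $L$ on $\mathbb C_+$ with $0<\operatorname{Im}L<m\pi$.*

**(iii)** *Every $f_I\not\equiv0$ with $|I|\le2$ is $|I|$-interlacing. If $|I|=2$ and $f_I$ has a double pole, then $\lim_{z\to x}(x-z)^2f_I(z)>0$ for some $x\in\mathbb R$. All residues of $Q$ are negative semidefinite, and $D:=\lim_{y\to+\infty}\operatorname{Im}Q(iy)/y$ is positive semidefinite.*

*If these conditions hold, then every nonconstant $f_I$ satisfies all of* (a), (b), (c).

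The exemption of identically vanishing minors in (iii) is tacit in [7]. It is necessary, as $Q=0$ shows. The statement in [7] also notes that the limits at infinity in (a) and (iii) exist automatically. We first read their existence as part of the conditions, and then prove in Section 5 that it is automatic.

### Previous work

The scalar case is classical [5, Chapter VII]. The matrix theorem is due to Reiffenstein [7]; see also his earlier thesis [8]. I know of no proof other than his. It has four main components:

1. a combinatorial decomposition of an $m$-interlacing divisor into $m$ divisors that are $1$-interlacing;
2. two factorization theorems, which turn (a) and (c) into representations by products of Herglotz functions;
3. an entrywise partial fraction expansion of $Q$, whose convergence is deduced from the $2\times2$ minors and whose entire remainder is identified using Krein's theorem [3] and related results on exponential type [9, Theorems 6.17 and 6.18];
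4. the representation theorem for matrix Herglotz functions.

### What is new

The proof below dispenses with all four components. It rests on the following criterion, which has no interlacing hypothesis.

**Theorem B.** *Assume* (S), *and suppose that all poles of $Q$ are simple with negative semidefinite residues. Then the limits*
$$D=\lim_{y\to+\infty}\frac{Q(iy)}{iy}=\lim_{y\to+\infty}\frac{\operatorname{Im}Q(iy)}{y}$$
*exist and agree, and $Q(z)-Dz$ is Herglotz.*

Unlike conditions on minors, these hypotheses pass at once to every scalar function $v^*Qv$. This is the source of the simplification: off-diagonal entries never have to be estimated. We also obtain a slight strengthening of Theorem A, namely that (i)–(iii) are equivalent to

**(iv)** *All poles of $Q$ are simple, all residues are negative semidefinite, and $D\ge0$.*

I have not found Theorem B in the literature, but its ingredients are classical. Lemma 1 is a known consequence of Krein's theorem, which we prove directly. Lemma 2 uses the Levin–Ostrovskii factorization [6]; see also [4]. From [7] we keep the use of principal minors to test the poles, the residues and $D$. Lemma 4 is [7, Lemma 4.1], reproved by a variant of the same induction.

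### Textbook facts used

Apart from basic function theory, we use only the following.

**(T1)** For a scalar Pick function $q$, the limit $\lim_{y\to+\infty}q(iy)/(iy)$ exists and lies in $[0,\infty)$. See [2, Section 2].

**(T2)** *Jensen's inequality.* If $h$ is bounded and holomorphic on $\mathbb C_+$ and $0<y<Y$, then [1, Chapter II]
$$\log|h(iY)|\le\frac1\pi\int_{\mathbb R}\frac{Y-y}{x^2+(Y-y)^2}\,\log|h(x+iy)|\,dx .$$

**(T3)** *Phragmén–Lindelöf.* Let $s$ be subharmonic in a sector with vertex $0$ and opening $\pi/k$, where $k\in\{1,2\}$. Suppose $\limsup s\le K$ at every finite boundary point. Let $M(R)$ be the supremum of $\max(s,0)$ on the arc $|z|=R$. If $\liminf_{R\to\infty}M(R)/R^k=0$, then $s\le K$.

(Indeed, one reduces to $\mathbb C_+$ and $K=0$. The maximum principle in a half-disc then gives $s(z)\le\frac2\pi M(R)\arg\frac{R+z}{R-z}=O(M(R)/R)$ for fixed $z$.)

**(T4)** A Hermitian matrix is positive semidefinite if and only if all its principal minors are nonnegative.

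## 2. The residue criterion

**Lemma 1.** *A real entire function $F$ of bounded type that is bounded on the imaginary axis is constant.*

*Proof.* Scale $F$ so that $|F|\le1$ on $i\mathbb R$. The subharmonic function $u=\log\max(|F|,1)$ vanishes on $i\mathbb R$ and satisfies $u(\bar z)=u(z)$. Choose a holomorphic $h\not\equiv0$ on $\mathbb C_+$ with $|h|\le1$ and $|Fh|\le1$. Then
$$s:=u+\log|h|\le0$$
is subharmonic on $\mathbb C_+$. Put $\tau=-\sup_{\mathbb C_+}s(z)/\operatorname{Im}z\in[0,\infty)$. Replacing $h$ by $e^{-i\tau z}h$ preserves $s\le0$, and hence $|h|\le1$. So we may assume $\tau=0$.

We claim that
$$\limsup_{y\to+\infty}s(iy)/y=0.\tag{1}$$
Otherwise, for some $\varepsilon>0$, the function $s_\varepsilon=s+\varepsilon\operatorname{Im}z$ is bounded above on the positive imaginary axis. Since $s_\varepsilon\le\varepsilon\operatorname{Im}z$, (T3) in the two upper quadrants shows that $s_\varepsilon$ is bounded above on $\mathbb C_+$. Then (T3) in $\mathbb C_+$ gives $s_\varepsilon\le0$, contradicting $\tau=0$.

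Now apply (T2) with $Y=3R$ and $0<y<2R$. We have $\log|h|\le-u\le0$, and the fraction under the integral is at least $1/(13R)$ for $|x|\le2R$. Hence
$$\int_{-2R}^{2R}u(x+iy)\,dx\le-13\pi R\log|h(3iR)|=-13\pi R\,s(3iR).$$
For $|z|\le R$, the disc of radius $R$ about $z$ lies in the square $[-2R,2R]^2$. The sub-mean value inequality and the symmetry of $u$ give
$$u(z)\le\frac{2}{\pi R^2}\int_0^{2R}\!\!\int_{-2R}^{2R}u(x+iy)\,dx\,dy\le-52\,s(3iR).$$
By (1), $\liminf_{R\to\infty}R^{-1}\max_{|z|\le R}u=0$. So (T3) in the left and right half-planes gives $u\le0$. Thus $F$ is bounded, and therefore constant. ∎

Call a scalar function *admissible* if it is real, meromorphic and of bounded type, and all its poles are real and simple with negative residues. Between two consecutive poles such a function runs from $-\infty$ to $+\infty$, so it has a zero there.

**Lemma 2.** *If $p$ is admissible and $p(iy)=O(1/y)$ as $y\to+\infty$, then $p$ is Herglotz.*

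*Proof.* It suffices to treat $p(z)-\varepsilon/z$ and let $\varepsilon\downarrow0$. So assume that $0$ is a pole of $p$.

For each pole $b\neq0$, choose a zero $a_b$ of $p$ between $b$ and the next pole in the direction of $0$. The open intervals $J_b$ with endpoints $a_b$ and $b$ are disjoint and avoid a neighbourhood of $0$. Hence
$$\sum_b\Big|\frac1{a_b}-\frac1b\Big|=\sum_b\int_{J_b}\frac{dt}{t^2}<\infty .$$
Therefore the product
$$H(z)=-\frac1z\prod_{b\ne0}\frac{1-z/a_b}{1-z/b}$$
converges to a real meromorphic function. Its poles are those of $p$, its zeros are the $a_b$, and all of them are simple. Since $|a_b|<|b|$, we have $|H(iy)|\ge1/|y|$.

Fix $z\in\mathbb C_+$, and let $\omega(J)$ be the angle under which an interval $J$ is seen from $z$. Adding the arguments of the factors, we obtain
$$\arg H(z)=\omega\big((0,\infty)\big)-\sum_{b>0}\omega(J_b)+\sum_{b<0}\omega(J_b).$$
This lies in $[0,\pi]$, because the $J_b$ are disjoint and $\omega(\mathbb R)=\pi$. So $H$ is Herglotz, and in particular of bounded type.

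The quotient $p/H$ is thus real, entire, of bounded type, and bounded on $i\mathbb R$. By Lemma 1 it is constant. Its value at $0$ is $-\operatorname{res}_0p>0$, so $p$ is a positive multiple of $H$. ∎

**Proof of Theorem B.** Fix $v\in\mathbb C^n$. The function $q=v^*Qv$ is admissible and $q(iy)=O(y)$. In particular,
$$d:=\limsup_{y\to+\infty}\operatorname{Im}q(iy)/y$$
is finite. Given $w\in\mathbb C_+$, write $q(w)=\lambda w+\kappa$ with $\lambda,\kappa\in\mathbb R$, and put
$$p(z)=\frac{q(z)-\lambda z-\kappa}{(z-w)(z-\bar w)} .$$
The numerator vanishes at $w$ and $\bar w$, and the denominator is positive on $\mathbb R$. So $p$ is admissible, and $p(iy)=O(1/y)$. Lemma 2 gives $\operatorname{Im}p(iy)\ge0$ for $y>0$. Since
$$q(iy)=i\lambda y-y^2p(iy)+O(1),$$
it follows that
$$d\le\lambda=\frac{\operatorname{Im}q(w)}{\operatorname{Im}w}.$$
As $w$ was arbitrary, $q(z)-dz$ is Herglotz.

By (T1), $q(iy)/(iy)$ has a real limit, and taking real parts shows that this limit is $d$. By polarization, $Q(iy)/(iy)$ converges to a Hermitian matrix $D$. Its Hermitian part $\operatorname{Im}Q(iy)/y$ then converges to $D$ too. Finally, $v^*(Q(z)-Dz)v$ is Herglotz for every $v$, so $Q(z)-Dz$ is Herglotz. ∎

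## 3. Two lemmas for the minors

**Lemma 3.** *Let $f$ be a real meromorphic scalar function and let $m\ge1$.*

1. *Each of* (a), (b), (c) *implies that the limits*
$$\gamma(x)=\lim_{z\to x}(x-z)^mf(z)\quad(x\in\mathbb R),\qquad\gamma(\infty)=\lim_{y\to+\infty}\frac{f(iy)}{(iy)^m}$$
*all exist and lie in $[0,\infty)$.*
2. *If $f$ is nonconstant, then* (b) *implies* (a) *and* (c).

*Proof.* 1. Under (b) or (c), $f$ is a product of $m$ Pick functions on $\mathbb C_+$. In case (c), take each factor to be $e^{L/m}$. For each factor $q$, apply (T1) to $q(z)$ and to $q(x-1/z)$. This shows that $q(iy)/(iy)$ as $y\to+\infty$, and $-iy\,q(x+iy)$ as $y\downarrow0$, have limits in $[0,\infty)$. Multiply these limits. Vertical approach to $x$ suffices, because $f$ is meromorphic.

Now assume (a). The assertion about $\gamma(\infty)$ is part of (a). Interlacing on short intervals shows that all poles have order at most $m$. So $\gamma(x)$ is finite and real, and it is nonzero exactly at the poles of order $m$.

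Let $x<x'$ be two such poles, and put $N=\sum_{x<t<x'}\theta_f(t)$. Interlacing on $(x,x')$ gives $N\le m$. On a slightly larger interval it gives $N-2m\ge-m$. Hence $N=m$.

Just to the right of $x$, the sign of $f$ is that of $(-1)^m\gamma(x)$. Just to the left of $x'$, it is that of $\gamma(x')$. These two signs differ by the factor $(-1)^N=(-1)^m$. Thus $\gamma$ has the same sign at all poles of order $m$, and by (a) this sign is positive.

2. Let $f=q_1\cdots q_m$ with Herglotz factors. A constant factor is a nonzero real number, with argument $0$ or $\pi$. A nonconstant factor has argument in $(0,\pi)$ on $\mathbb C_+$, and there is at least one such factor. So $L=\sum_j\log q_j$ satisfies (c).

Both $q_j$ and $-1/q_j$ are Herglotz. By part 1 with $m=1$, both are admissible. Hence the zeros and poles of $q_j$ are real, simple and alternating, so $q_j$ is $1$-interlacing. Since $\theta_f=\sum_j\theta_{q_j}$, the function $f$ is $m$-interlacing. The sign conditions in (a) follow from part 1. ∎

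**Lemma 4.** *The determinant of an $m\times m$ Herglotz function $Q$ is a product of $m$ scalar Herglotz functions.*

*Proof.* We use induction on $m$, the case $m=1$ being trivial.

Suppose first that the diagonal of $Q$ vanishes identically. For $z\in\mathbb C_+$, the matrix $\operatorname{Im}Q(z)\ge0$ then has zero diagonal, so it is zero. Thus $\det Q$ is real-valued on $\mathbb C_+$, hence a real constant, and real constants are Herglotz.

Otherwise, after permuting the coordinates,
$$Q=\begin{pmatrix}q&B\\ C&E\end{pmatrix}$$
with a scalar Herglotz function $q\not\equiv0$. Since $q$ has no nonreal zeros, the real meromorphic function $S=E-CB/q$ is holomorphic on $\mathbb C_+$. For $v\in\mathbb C^{m-1}$, the vector $\tilde v=\binom{-Bv/q}{v}$ satisfies $Q\tilde v=\binom0{Sv}$. Hence $v^*Sv=\tilde v^*Q\tilde v$, and $S$ is Herglotz. Since $\det Q=q\det S$, the induction hypothesis finishes the proof. ∎

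## 4. Proof of Theorem A

We begin with an observation:

$(*)$ *If the poles of $f_I$ have order at most $|I|$ whenever $|I|\le2$, then all poles of $Q$ are simple.*

Indeed, suppose $x$ is a pole of order $k\ge2$. Then $A=\lim_{z\to x}(x-z)^kQ(z)$ is nonzero and Hermitian. For $|I|\le2$ we have
$$\det A_I=\lim_{z\to x}(x-z)^{k|I|}f_I(z)=0.$$
So $A_{jj}=0$ and $|A_{jl}|^2=A_{jj}A_{ll}=0$ for all $j,l$, a contradiction.

**(i) ⇒ (ii), and the last assertion.** Each $Q_I$ is Herglotz, so $f_I$ satisfies (b) by Lemma 4. If $f_I$ is nonconstant, it also satisfies (a) and (c) by Lemma 3(2).

**(ii) ⇒ (iv).** By Lemma 3(1) and $(*)$, all poles of $Q$ are simple. At a pole $x$, the Hermitian matrix $A=-\operatorname{res}_xQ$ satisfies
$$\det A_I=\lim_{z\to x}(x-z)^{|I|}f_I(z)\ge0\qquad\text{for all }I,$$
again by Lemma 3(1). So $A\ge0$ by (T4). Theorem B now applies, and
$$\det D_I=\lim_{y\to+\infty}f_I(iy)/(iy)^{|I|}\ge0\qquad\text{for all }I.$$
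So $D\ge0$ by (T4).

**(iv) ⇒ (i).** By Theorem B, $Q=(Q-Dz)+Dz$ is a sum of two Herglotz functions.

**(i) ⇒ (iii).** We have shown that (i) implies (iv), and that each $f_I$ is then constant or satisfies (a). Together these statements contain (iii).

**(iii) ⇒ (iv).** This follows from $(*)$. ∎

## 5. The limits at infinity exist automatically

It remains to prove the two side remarks in the statement of [7, Theorem 4.3]. They were not used above. Assume (S).

**The limit in (a) exists whenever $f=f_I$ is $m$-interlacing, where $m=|I|$.** Take an integer-valued step function $\xi$ on $\mathbb R$ with jump $-\theta_f(t)$ at each $t$. By interlacing, we can choose it with $0\le\xi\le m$. Put
$$U(z)=\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt,\qquad z\notin\mathbb R.$$
Since $\exp\int_\alpha^\beta\frac{dt}{t-z}=\frac{\beta-z}{\alpha-z}$, the function $e^U$ extends to a real meromorphic function. Its order at $t\in\mathbb R$ is $\xi(t-)-\xi(t+)=\theta_f(t)$.

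On $\mathbb C_+$ we have $0\le\operatorname{Im}U\le m\pi$, so $q=e^{U/m}$ and $-1/q$ are Pick functions. Thus $F=fe^{-U}$ is real, entire, zero-free and of bounded type. By (S) and (T1), $F(iy)=O(y^{2m})$.

Let $T$ be the Taylor polynomial of $F$ at $0$ of order $2m-1$. Lemma 1, applied to $(F-T)/z^{2m}$, shows that $F$ is a polynomial. Having no zeros, it is constant. So $f$ is a real multiple of $q^m$, and the limit exists by (T1).

**The conditions on minors in (iii) alone imply that $D$ exists.** The poles of $Q$ are simple by $(*)$. By the sign argument in Lemma 3(1), the nonzero residues of each diagonal entry have a common sign. By the same argument, every residue $A$ of $Q$ satisfies $|A_{jl}|^2\le A_{jj}A_{ll}$.

Multiply each diagonal entry of $Q$ by $\pm1$ so that its residues become nonpositive. These inequalities persist, so Theorem B applies to every principal submatrix of size at most $2$ of the modified function. Hence every entry of $Q(iy)/(iy)$ converges, and so does $\operatorname{Im}Q(iy)/y$.
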